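\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Regular sequences over small finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ random forms in $n$ variables over $\FF_q$, of degrees at least
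$d\ge 2$. The probability that they form a regular sequence has been known
when $q$ or $d$ is large compared with $n$. We prove that it equals
$\prod_{i=1}^n(1-q^{-i})+O(q^{-nd/10})$ with an absolute implied constant.
This covers fixed degree over a fixed field, for instance quadrics over $\FF_2$.
We treat any number of forms. We also show that the scheme defined by $n+u$
forms converges, as $n\to\infty$, to an explicit distribution on finite
$\FF_q$-algebras which does not depend on the degrees.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since Galois that $n$ random linear forms in $n$ variables
over $\FF_q$ are independent with probability $\prod_{i=1}^n(1-q^{-i})$. For
forms of higher degree the determinant is replaced by the resultant, and linear
independence by the property of being a regular sequence. Regularity determines
the Hilbert function and the free resolution of the ideal. It is also a standard
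hypothesis in the complexity analysis of Gr\"obner basis algorithms \cite{BFS}.
Over an infinite field it holds for general forms. Over a small finite field
this says nothing, since a hypersurface of large degree can contain all rational
points.

Bruce and Erman \cite{BE} ask for the probability that random forms of degree
$d$ over $\FF_q$ are a system of parameters on a given projective scheme. For
$\PP^{n-1}$ this is the probability of a regular sequence. Answers are known in
two ranges:
\begin{enumerate}
\item The field is large. The resultant has degree $nd^{n-1}$, so it vanishes
with probability at most $nd^{n-1}/q$. Von zur Gathen and Matera \cite{GM} give
estimates of this kind for complete intersections.
\item The degree is large. Using Poonen's closed point sieve \cite{Poonen},
Bucur and Kedlaya \cite{BK} and Bruce and Erman \cite{BE} compute the limit for
$d\to\infty$. The sieve compares the B\'ezout number $d^{n-1}$ with a probability
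that is bounded by $q^{-d-1}$ at best. For fixed $q$ it needs $d$ to be at least
of order $n\log n$.
\end{enumerate}
Both leave open the case in which $q$ and $d$ are fixed and $n$ is large. There
the rational solutions are well understood, see for example \cite{Jain}. But
regularity concerns solutions in all extensions of $\FF_q$, up to a degree
exponential in $n$.

We settle this case, with an estimate that is uniform in all parameters. Let
$f_1,\dots,f_m$ be independent uniformly distributed forms in $n$ variables, of
arbitrary degrees $\ge d\ge2$. Theorem \ref{main} says that for $m<n$ they are a
regular sequence with probability $1-O(q^{-nd/10})$, and that for $m\ge n$ they
have no common zero in $\PP^{n-1}(\overline{\FF}_q)$ with probability
\[
   \prod_{i=m-n+1}^{m}(1-q^{-i})+O(q^{-nd/10}).
\]
For instance, $n$ quadrics in $n$ variables over $\FF_2$ are a regular sequence
with probability tending to $0.2887\ldots$. In Theorem \ref{law} we go on to
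determine the limit distribution of the zero scheme itself, including its
nonreduced structure.

The main point is to evaluate the forms at a closed point while keeping track of
its linear span. Suppose that the point spans a $\PP^{j-1}$ and fails to impose
independent conditions on forms of degree $d$. A substitute for the dimension
bound for $1$-generic pairings shows that it still imposes at least $(d+1)j/2$
conditions. Since $2^{(d+1)/2}>d$, this outweighs the B\'ezout number of the
span, over every finite field.

We consider only projective space, and only the zero scheme. In particular we do
not prove that for $m>n$ the ideal has the Hilbert function of a generic one.

Section \ref{hilbert} collects what we need about finite schemes and their
Hilbert functions. Section \ref{random} contains the probabilistic estimates and
the proofs of the theorems.

\section{Finite Schemes and Hilbert Functions}\label{hilbert}

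Let $n\ge2$, let $S=\FF_q[x_1,\dots,x_n]$ be the coordinate ring of $\PP^{n-1}$,
and let $K$ be an algebraic closure of $\FF_q$. Subschemes, linear subspaces and
irreducible components are taken over $\FF_q$ unless we say otherwise.

\begin{defn}
For a closed subscheme $W\subset\PP^{n-1}$ with saturated ideal $I_W$ put
$h_W(t)=\dim (S/I_W)_t$. The {\sl span} of $W$ is the smallest linear subspace
containing it, and the {\sl rank} of $W$ is $h_W(1)$. Thus a scheme of rank $j$
spans a $\PP^{j-1}$. We use the same notation for finite subsets of
$\PP^{n-1}(K)$.
\end{defn}

\begin{rem}
A uniformly distributed form of degree $t$ vanishes on $W$ with probability
$q^{-h_W(t)}$. The function $h_W$ does not change under extension of the field.
If $W$ is finite, it increases strictly until it reaches $\deg W$ and is constant
from then on.
\end{rem}

For a finite reduced subscheme $Y$, possibly empty, with $s$ closed points, put
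$\mu(Y)=(-1)^s$. The following counts are standard.

\begin{lem}\label{count}
\begin{enumerate}
\item There are at most $4q^{j(n-j)}$ linear subspaces of rank $j$ in
$\PP^{n-1}$.
\item There are at most $4q^{(j-1)\ell}$ finite reduced subschemes of degree
$\ell$ in $\PP^{j-1}$, and
\[
   \sum_{Y\subset\PP^{j-1}}\mu(Y)\,z^{\deg Y}=\prod_{i=0}^{j-1}(1-q^iz).
\]
\item An integral closed subscheme $W\subset\PP^{n-1}$ has at most
$2\deg(W)\,q^{e\dim W}$ closed points of degree $e$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\prod_{i\ge1}(1-q^{-i})^{-1}<4$. So (1) follows from the formula for
Gaussian binomial coefficients, and (2) from the formula
$\prod_{i=0}^{j-1}(1-q^iz)^{-1}$ for the zeta function of $\PP^{j-1}$.

For (3) put $Q=q^e$. An irreducible affine $K$-variety of dimension $w$ and
degree $D$ has at most $DQ^w$ points with coordinates in $\FF_Q$. To see this,
intersect with $x^Q-x=0$ for a nonconstant coordinate $x$ and use B\'ezout's
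theorem and induction. A projective variety is the union of an affine part and a
coordinate hyperplane section. So it has at most $D(Q^w+\dots+1)\le 2DQ^w$ such
points. Apply this to the components of $W$ over $K$.
\end{proof}

A pairing $A\otimes B\to C$ of nonzero vector spaces over $K$ is called
$1$-generic if it kills no nonzero tensor $a\otimes b$. In this case
$\dim C\ge\dim A+\dim B-1$, see \cite{Eisenbud}. Multiplication of forms on an
irreducible $K$-variety is $1$-generic. A closed point splits over $K$, so its
multiplication need not be. The bound survives in the following linear version
of Kneser's theorem. It is due to Hou, Leung and Xiang \cite{HLX} for field
extensions and to Mirandola and Z\'emor \cite{MZ} in this form. We recall their
proof. Here $AB$ is the span of all products $ab$.

\begin{prop}[Hou, Leung, Xiang; Mirandola, Z\'emor]\label{kneser}
Let $\Gamma$ be a nonempty finite set and let $A,B$ be subspaces of the algebra
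$K^\Gamma$, each containing a unit. If the constants are the only functions $g$
with $gAB\subset AB$, then $\dim AB\ge\dim A+\dim B-1$.
\end{prop}

\begin{proof}
We first show, without the last hypothesis, that for each unit $b\in B$ there
are a subalgebra $H_b\subset K^\Gamma$ and an $H_b$-module $M_b$ with
\[
   bA\subset M_b\subset AB,\qquad \dim M_b+\dim H_b\ge\dim A+\dim B.
\]
We may assume $b=1$, and use induction on $\dim B$. If $aB\subset A$ for all
units $a\in A$, then $AB=A$, because these units span $A$. We take $M_b=A$ and
the algebra generated by $B$. Otherwise choose a unit $a\in A$ with
$aB\not\subset A$ and put
\[
   A'=A+aB,\qquad B'=B\cap a^{-1}A .
\]
Then $A\subset A'$, $1\in B'\subsetneq B$, $A'B'\subset AB$ and
$\dim A'+\dim B'=\dim A+\dim B$. So the induction hypothesis for $A',B'$ gives
the claim.

The algebra $K^\Gamma$ has only finitely many subalgebras, one for each partition
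of $\Gamma$, and the units in $B$ are Zariski dense in $B$. Hence one subalgebra
$H$ occurs as $H_b$ for a set of $b$ spanning $B$. The sum of the corresponding
$M_b$ is $AB$, which is therefore an $H$-module. So $H=K$, and the inequality
follows.
\end{proof}

\begin{defn}
A nonempty finite set $\Gamma\subset\PP^{n-1}(K)$ has the {\sl Cayley--Bacharach
property} $CB(t)$ if every form of degree $t$ over $K$ that vanishes at all but
one of its points also vanishes at the remaining point.
\end{defn}

Multiplying by a general linear form, one sees that $CB(t)$ implies $CB(s)$ for
all $s\le t$. A set with $CB(t)$ has at least two points, and so has rank at
least $2$.

\begin{prop}\label{growth}
If $\Gamma$ has rank $j$ and satisfies $CB(t)$ with $t\ge1$, then
$h_\Gamma(t)\ge(t+1)j/2$.
\end{prop}

\begin{proof}
Choose vectors representing the points, and let $V\subset K^\Gamma$ be the image
of the linear forms. It contains a unit, and $h_\Gamma(s)=\dim V^s$.

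Let $2\le s\le t$. The algebra $\{g: gV^s\subset V^s\}$ consists of the functions
that are constant on the blocks of some partition
$\Gamma=\bigsqcup\Gamma_\alpha$. Let $V_\alpha$ be the restriction of $V$ to
$\Gamma_\alpha$. Then $V^s=\bigoplus V_\alpha^s$, and only the constants on
$\Gamma_\alpha$ stabilize $V_\alpha^s$. By $CB(s)$ no block is a single point, so
$\dim V_\alpha\ge2$. Proposition \ref{kneser} gives
\[
   h_\Gamma(s)\ge\sum_\alpha\bigl(\dim V_\alpha^{s-1}+\dim V_\alpha-1\bigr)
   \ge h_\Gamma(s-1)+\frac12\sum_\alpha\dim V_\alpha
   \ge h_\Gamma(s-1)+\frac j2 .
\]
Since $h_\Gamma(1)=j$, the result follows.
\end{proof}

\begin{cor}\label{integral}
Let $W\subset\PP^{n-1}$ be an integral closed subscheme of rank $j$ and let
$t\ge1$.
\begin{enumerate}
\item If $W$ is a point of degree $e$, then $h_W(t)\ge\min\{e,(t+1)j/2\}$.
\item If $\dim W>0$, then $h_W(t)\ge(t+1)j/2$.
\end{enumerate}
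\end{cor}

\begin{proof}
(1) Frobenius permutes the $e$ points of $W(K)$ transitively. So either each of
them is separated from the others by a form of degree $t$, and $h_W(t)=e$, or
none is, and $W(K)$ satisfies $CB(t)$.

(2) The complement of a finite set is dense in $W(K)$. So there are two disjoint
finite subsets of $W(K)$, each with the same ideal as $W$ over $K$ in degrees
$\le t$. Their union satisfies $CB(t)$.
\end{proof}

\begin{example}
Let $j$ be even and let $W$ be the union of $j/2$ conjugate lines spanning a
$\PP^{j-1}$. Then $h_W(t)=(t+1)j/2$, so the bound cannot be improved.
\end{example}

\section{Random Forms and Regular Sequences}\label{random}

From now on $f_1,\dots,f_m\in S$ are independent uniformly distributed forms of
degrees
\[
   2\le d=d_1\le d_2\le\dots\le d_m ,
\]
and $Z=V(f_1,\dots,f_m)\subset\PP^{n-1}$ is their zero scheme. For $m\le n$ the
forms are a regular sequence if and only if $\dim Z=n-1-m$, where the empty
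scheme has dimension $-1$. Implied constants are absolute unless we say
otherwise.

For projective space the known result reads as follows.

\begin{thm}[Bucur, Kedlaya; Bruce, Erman]
Fix $q$ and $m\le n$, and let all degrees be equal to $d$. As $d\to\infty$, the
probability that $f_1,\dots,f_m$ is a regular sequence tends to $1$ if $m<n$ and
to $\prod_{i=1}^n(1-q^{-i})$ if $m=n$.
\end{thm}

\begin{proof}
See \cite[Theorem 1.2]{BK} and \cite[Theorem B]{BE}.
\end{proof}

As in \cite{Poonen} and \cite{BE} we impose the equations one at a time and follow
the irreducible components. We do so separately in each linear subspace. Over
algebraically closed fields, components have been sorted by their spans in the
codimension estimates of Pukhlikov \cite{Pukhlikov} and Tseng \cite{Tseng}.

\begin{defn}
Let $m=n$, let $\Lambda$ be a linear subspace of rank $j\ge2$, and put
\[
   a_i=\frac{(d_i+1)j}{2}.
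\]
A {\sl chain} of length $k\le n$ in $\Lambda$ is a sequence
$\Lambda=W_0\supset W_1\supset\dots\supset W_k$ in which $W_i$ is an irreducible
component of $W_{i-1}\cap V(f_i)$, with its reduced structure. Step $i$ is a
{\sl stay} if $f_i$ vanishes on $W_{i-1}$, and a {\sl cut} otherwise. The
{\sl type} of the chain is the set $T\subset\{1,\dots,k\}$ of its stays. The
chain is {\sl admissible} if $h_{W_{i-1}}(d_i)\ge a_i$ for all $i\in T$.
\end{defn}

A cut lowers the dimension by one, so a chain has at most $j-1$ cuts.

\begin{lem}\label{chains}
Let $k\ge1$ and let $D_k(T)$ be the sum of $\deg W_k$ over all admissible chains
in $\Lambda$ of length $k$ and type $T$. Then
\[
   \EE\,D_k(T)\le q^{4a_k/5}\prod_{i\in T}q^{-a_i}.
\]
\end{lem}

\begin{proof}
Condition on $f_1,\dots,f_{i-1}$ and consider an admissible chain ending in
$W_{i-1}$. By B\'ezout's theorem its continuations by a cut have total degree at
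most $d_i\deg W_{i-1}$. It has an admissible continuation by a stay with
probability at most $q^{-a_i}$, and this continuation has the same degree. By
induction
\[
   \EE\,D_k(T)\le\prod_{i\le k,\ i\notin T}d_i\ \prod_{i\in T}q^{-a_i}.
\]
We may assume that the first product has at most $j-1$ factors, so it is at most
$d_k^{\,j}$. Every integer $t\ge2$ satisfies $t\le2^{2(t+1)/5}$. Indeed this holds
for $t=2,3,4$, and $(t+1)/t<2^{2/5}$ for $t\ge4$. Hence
$d_k^{\,j}\le q^{4a_k/5}$.
\end{proof}

The following estimate is the heart of the paper.

\begin{prop}\label{high}
Let $m=n$. With probability $1-O(q^{-nd/10})$ both of the following hold:
\begin{enumerate}
\item $V(f_1,\dots,f_{n-1})$ is finite;
\item every closed point $P\in Z$ satisfies $h_P(d)=\deg P$.
\end{enumerate}
\end{prop}

\begin{proof}
For a linear subspace $\Lambda$ of rank $j\ge2$ put $a=a_1$ and $c=n-j+1$.
Consider the events
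\begin{itemize}
\item[$E_\Lambda$:] some admissible chain in $\Lambda$ has at least $c$ stays;
\item[$F_\Lambda$:] $E_\Lambda$ does not occur, and $Z$ has a closed point with
span $\Lambda$ and degree at least $a$.
\end{itemize}

Suppose that (1) fails. Let $W$ be a component of positive dimension and let
$\Lambda$ be its span. There is a chain of length $n-1$ in $\Lambda$ whose members
all contain $W$. It is admissible by Corollary \ref{integral}. It has at most
$j-2$ cuts and hence at least $c$ stays, so $E_\Lambda$ occurs. Suppose next that
(2) fails at $P$. Then the span $\Lambda$ of $P$ has rank at least $2$, and
$\deg P>a$ by Corollary \ref{integral}. So $E_\Lambda$ or $F_\Lambda$ occurs. It
therefore suffices to bound these events. Put
\[
   \varepsilon_j=\binom{n}{c}q^{-a/5-(c-1)a}.
\]

If $E_\Lambda$ occurs, truncate the chain at its $c$-th stay. Its type $T$ is then
a $c$-element subset of $\{1,\dots,n\}$, and its length is $k=\max T$. By Lemma
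\ref{chains},
\[
   \EE\,D_k(T)\le q^{-a_k/5-(c-1)a}\le q^{-a/5-(c-1)a}.
\]
Hence $\Prob(E_\Lambda)\le\varepsilon_j$.

To bound $F_\Lambda$, fix an integer $e\ge a$ and let $k\ge1$ be the largest index
with $a_k\le e$. By Corollary \ref{integral} every closed point $P$ with span
$\Lambda$ and degree $e$ satisfies
\[
   h_P(d_i)\ge a_i\quad(i\le k),\qquad h_P(d_i)=e\quad(i>k).
\]
Suppose that such a point lies in $Z$ and that $E_\Lambda$ does not occur. There
is a chain of length $k$ in $\Lambda$ whose members all contain $P$. It is
admissible, so its type $T$ has $v\le c-1$ elements. Also $k-v\le j-1=n-c$. Thus
$T$ is the intersection of $\{1,\dots,k\}$ with a $c$-element subset of
$\{1,\dots,n\}$, and there are at most $\binom nc$ possible types.

Fix such a type and condition on $f_1,\dots,f_k$. The last member $W_k$ of a chain
of this type has dimension $j-1-k+v$. Each of its points with span $\Lambda$ and
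degree $e$ is a zero of $f_{k+1},\dots,f_n$ with probability $q^{-e(n-k)}$. By
Lemma \ref{count}(3) the expected number of these zeros is at most
\[
   2\deg(W_k)\,q^{e(j-1-k+v)-e(n-k)}=2\deg(W_k)\,q^{-e(c-v)}.
\]
Now sum over the admissible chains of type $T$ and apply Lemma \ref{chains}. Since
$a\le a_k\le e$ and $c-v\ge1$, this type contributes at most
\[
   2q^{4e/5-va-e(c-v)}\le 2q^{-e/5-(c-1)a}.
\]
We sum over the types and over $e\ge a$. As $(1-2^{-1/5})^{-1}<8$, we obtain
$\Prob(F_\Lambda)\le16\,\varepsilon_j$.

By Lemma \ref{count}(1) the probability that (1) or (2) fails is thus at most
\[
   68\sum_{j=2}^n q^{j(n-j)}\varepsilon_j
   =68\sum_{j=2}^n\binom{n}{j-1}q^{-(d+1)j/10-(d-1)j(n-j)/2}.
\]
For $d,j\ge2$ we have $(d-1)j/2-(d+1)/10\ge j/3$. With $t=\min\{j,n-j\}$ this
gives
\[
   \frac{(d+1)j}{10}+\frac{(d-1)j(n-j)}2
   \ge\frac{(d+1)n}{10}+\frac{j(n-j)}3\ge\frac{(d+1)n}{10}+\frac{tn}6 .
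\]
Moreover $\binom n{j-1}\le n^{t+1}$. So the probability is at most
\[
   136\,q^{-nd/10}\cdot n2^{-n/10}\sum_{t=0}^{n}\bigl(n2^{-n/6}\bigr)^t .
\]
The factor after the dot depends only on $n$ and tends to zero, so it is bounded.
\end{proof}

\begin{cor}\label{tail}
Let $m\ge n$ and $L\ge0$. The probability that $Z$ has a closed point of degree
greater than $L$ is $O(q^{-L}+q^{-nd/10})$.
\end{cor}

\begin{proof}
We may assume $m=n$. A closed point $P$ with $h_P(d)=\deg P=e$ lies in $Z$ with
probability $q^{-ne}$, and there are at most $4q^{(n-1)e}$ such points. Sum over
$e>L$ and use Proposition \ref{high} for the other points.
\end{proof}

For fixed $d$ and large $n$ there are far more rational points than monomials. So,
unlike in \cite{Poonen}, the conditions at the points of small degree are not
independent. Proposition \ref{growth} shows that they are close enough to
independent for a truncated inclusion--exclusion argument in the style of Brun.

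\begin{thm}\label{main}
For every prime power $q$, every $n\ge2$ and all degrees
$2\le d=d_1\le\dots\le d_m$ the following holds, with absolute implied constants.
\begin{enumerate}
\item If $m<n$, then $f_1,\dots,f_m$ is a regular sequence with probability
$1-O(q^{-nd/10})$.
\item If $m\ge n$, then
\[
   \Prob(Z=\emptyset)=\prod_{i=m-n+1}^{m}(1-q^{-i})+O(q^{-nd/10}).
\]
For $m=n$ this is the probability that $f_1,\dots,f_n$ is a regular sequence.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) append random forms of degree $d_m$ until there are $n$ forms. By
Proposition \ref{high} the first $n-1$ are a regular sequence with the required
probability, and then so are the first $m$.

For (2) put $L=nd/10$, and let $Y$ run over the finite reduced subschemes of
$\PP^{n-1}$. Let $G$ be the event that $Z$ has a closed point of degree greater
than $L$. We claim that
\begin{equation}\label{brun}
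   \Bigl|\mathbf 1_{Z=\emptyset}-\sum_{\substack{Y\subset Z\\ \deg Y\le L}}\mu(Y)\Bigr|
   \le\mathbf 1_G+\#\{Y\subset Z: L<\deg Y\le2L\}.
\end{equation}
If $Z$ has no closed point of degree $\le L$, the sum is $1$ and the claim is
clear. Otherwise choose such a point $P$. The terms of $Y\not\ni P$ and of
$Y\cup P$ cancel, except when $\deg Y\le L<\deg(Y\cup P)$. In that case $Y\cup P$
is counted on the right. This proves \eqref{brun}.

If $h_Y(d)=\deg Y$, then $\Prob(Y\subset Z)=q^{-m\deg Y}$. Call $Y$ {\sl dependent}
otherwise. For a dependent $Y$ both $\Prob(Y\subset Z)$ and $q^{-m\deg Y}$ are at
most $q^{-nh_Y(d)}$. Write $Y=Y_0\sqcup Y_1$, where $Y_0(K)$ consists of the points
that can be separated from the rest of $Y(K)$ by a form of degree $d$. This set is
stable under Frobenius. The image of the forms of degree $d$ in $K^{Y(K)}$ is the
direct sum of $K^{Y_0(K)}$ and their image in $K^{Y_1(K)}$. So $Y_1(K)$ is nonempty
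and satisfies $CB(d)$. If $j\ge2$ is its rank, Proposition \ref{growth} gives
\[
   h_Y(d)\ge\deg Y_0+(d+1)j/2 .
\]
By Lemma \ref{count} we have $\sum_{Y_0}q^{-n\deg Y_0}\le8$, and there are at most
$4q^{j(n-j)}\cdot8q^{2L(j-1)}$ choices of $Y_1$ with rank $j$ and degree $\le2L$.
Since $2L\le n(d-1)/2$, we get
\begin{align*}
   \sum_{\substack{Y\text{ dependent}\\ \deg Y\le2L}}q^{-nh_Y(d)}
   &\le256\sum_{j\ge2}q^{j(n-j)+2L(j-1)-n(d+1)j/2}\\
   &\le256\,q^{-2L}\sum_{j\ge2}q^{-j^2}=O(q^{-2L}).
\end{align*}

Now take expectations in \eqref{brun}. By the last estimate we may replace
$\Prob(Y\subset Z)$ by $q^{-m\deg Y}$ on both sides, at a cost of $O(q^{-2L})$.
Corollary \ref{tail} gives $\Prob(G)=O(q^{-L})$, and Lemma \ref{count}(2) gives
$\sum_{\deg Y>L}q^{-m\deg Y}\le8q^{-L}$. Therefore
\[
   \Prob(Z=\emptyset)=\sum_Y\mu(Y)q^{-m\deg Y}+O(q^{-L})
   =\prod_{i=0}^{n-1}(1-q^{i-m})+O(q^{-L}).\qedhere
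\]
\end{proof}

\begin{rem}
We have not optimized the constant $1/10$. The order $nd$ of the exponent in (1) is
best possible, since $n-1$ forms of degree $d$ all vanish on a given line with
probability $q^{-(n-1)(d+1)}$.
\end{rem}

Because the estimate is uniform in $q$, it can be used at all primes at once.

\begin{cor}
Let $m>n$ and $nd\ge20$. Order the $m$-tuples of forms of degrees $d_1,\dots,d_m$
in $\ZZ[x_1,\dots,x_n]$ by the largest absolute value of a coefficient. Those that
define the empty subscheme of $\PP^{n-1}_\ZZ$ have density
\[
   \prod_{i=m-n+1}^m\zeta(i)^{-1}+O(2^{-nd/10}).
\]
\end{cor}

\begin{proof}
The tuples with a common zero form a closed subscheme of an affine space over
$\ZZ$, whose generic fibre has codimension at least $m-n+1\ge2$. For such a
subscheme Ekedahl's sieve \cite[Theorem 1.2]{Ekedahl} says that the integer points
avoiding it modulo every prime have density $\prod_p c_p$, where $c_p$ is the
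proportion of $\FF_p$-points avoiding it. Apply Theorem \ref{main} to each $c_p$.
All factors lie in $[0,1]$, so the total error is
$O(\sum_pp^{-nd/10})=O(2^{-nd/10})$.
\end{proof}

Finally we describe $Z$ when it is not empty. Fix $q$ and $u\ge0$, and let
$m=n+u$. All algebras below are commutative.

\begin{defn}
Let $B$ be a finite local $\FF_q$-algebra whose residue field $k$ has $Q$
elements. Write $B=k[[t_1,\dots,t_r]]/I$, and let $r+\delta(B)$ be the minimal
number of generators of $I$. The {\sl complete intersection defect} $\delta(B)$
does not depend on the presentation \cite[Section 2.3]{BH}. Put
\[
   \pi(B)=\prod_{i\ge u+2-\delta(B)}(1-Q^{-i})
\]
if $\delta(B)\le u+1$, and $\pi(B)=0$ otherwise. For any finite $\FF_q$-algebra
$A$ let $\pi(A)$ be the product of these numbers over its local factors, and put
\[
   \lambda(A)=\frac{\pi(A)}{|\Aut A|\,|A^\times|\,|A|^u}.
\]
Here $\Aut A$ is the group of $\FF_q$-algebra automorphisms. The zero ring is
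allowed, and $\lambda(0)=1$.
\end{defn}

The next computation follows that of Friedman and Washington \cite{FW} for
cokernels of random matrices. Measures of this kind on rings appear in the work of
Sawin and Wood \cite{SW}.

\begin{lem}\label{mass}
The sum of $\lambda(B)$ over the isomorphism classes of finite local
$\FF_q$-algebras with residue field of degree $e$ is
\[
   \nu_e=\frac1{e\,q^{ue}(q^e-1)} .
\]
Moreover $\exp(-\sum_{e\ge1}\nu_e)=\prod_{i>u}(1-q^{-i})$.
\end{lem}

\begin{proof}
Let $Q=q^e$, $k=\FF_Q$ and $R=k[[t_1,\dots,t_r]]$. Divide $R$ by $r+u+1$
independent Haar distributed elements of its maximal ideal. A nonmaximal prime
ideal has measure zero, so the quotient is almost surely finite.

Let $(B,\mm)$ be a finite local $k$-algebra with residue field $k$, and let
$s_r(B)$ be the probability that $r$ random vectors span $\mm/\mm^2$. There are
$|\mm|^rs_r(B)/|\Aut_kB|$ ideals $I$ with $R/I\cong B$ over $k$. The random
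elements lie in a given one with probability $|\mm|^{-(r+u+1)}$. By Nakayama's
lemma they then generate it with the probability that $r+u+1$ random vectors span
$k^{r+\delta(B)}$. This is $\pi(B)/\prod_{i>r+u+1}(1-Q^{-i})$. Summing over the
$k$-isomorphism classes gives
\[
   \sum_{B/k}\frac{s_r(B)\,\pi(B)}{|\Aut_kB|\,|\mm|^{u+1}}
   =\prod_{i>r+u+1}(1-Q^{-i}).
\]
As $r\to\infty$, $s_r(B)$ increases to $1$. By monotone convergence the sum
without this factor equals $1$.

We have $|B^\times||B|^u=(Q-1)Q^u|\mm|^{u+1}$. The $k$-isomorphism classes with a
given underlying $\FF_q$-algebra $B$ correspond to the orbits of $\Aut B$ on the
$e$ embeddings $k\to B$ over $\FF_q$. So the sum of $1/|\Aut_k|$ over these classes
is $e/|\Aut B|$. This proves the first formula. The second follows from
$\nu_e=\sum_{i>u}q^{-ie}/e$.
\end{proof}

\begin{thm}\label{law}
Fix $q$ and $u\ge0$. Let $m=n+u$, and let the degrees $d_i\ge2$ depend on $n$ in
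any way. Then for every finite $\FF_q$-algebra $A$
\[
   \lim_{n\to\infty}\Prob(Z\cong\Spec A)=\lambda(A)\prod_{i>u}(1-q^{-i}).
\]
These limits add up to $1$ over the isomorphism classes of $A$.
\end{thm}

\begin{proof}
We begin by counting maps from $\Spec A$ to $Z$, for a fixed $A$ of dimension
$\ell\ge1$. In this count the implied constants may depend on $A$.

A morphism $\Spec A\to\PP^{n-1}$ is a unimodular vector in $A^n$ up to the free
action of $A^\times$. Consider those that are closed immersions. The rank $j$ of
the image $Y$ is the dimension of the $\FF_q$-span of the coordinates in $A$. For
$j<\ell$ there are $O(q^{jn})$ such morphisms, and $h_Y(2)\ge j+1$. So the expected
number of them that factor through $Z$ is $O(q^{-n})$. For $j=\ell$ there are
$(1+o(1))|A|^n/|A^\times|$, and each factors through $Z$ with probability
$|A|^{-m}$. Thus
\begin{equation}\label{closed}
   \EE\,\#\{\text{closed immersions }\Spec A\to Z\}
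   \longrightarrow\frac1{|A^\times||A|^u}.
\end{equation}

Fix an immersion with $j=\ell$ and condition on $Y\subset Z$. We show that $Y$ is
open in $Z$ with probability $\pi(A)+o(1)$, uniformly in the immersion. By
Nakayama's lemma, $Y$ is open if and only if for every $P\in Y$ the $f_i$ span
$\sI_Y\otimes k(P)$. This space has dimension $n-1+\delta_P$, where $\delta_P$ is
the defect of the local factor of $A$ at $P$.

Choose coordinates such that $Y$ spans $\Lambda=V(x_{\ell+1},\dots,x_n)$ and $x_1$
is a unit on $Y$. We evaluate forms by setting $x_1=1$. Let $\sJ$ be the ideal sheaf
of $Y$ in $\Lambda$, and write
\[
   f_i\equiv g_i+\sum_{s>\ell}x_sg_{is}\pmod{(x_{\ell+1},\dots,x_n)^2}
\]
with forms $g_i,g_{is}$ in $x_1,\dots,x_\ell$. These are independent. The form
$g_i$ is uniform in $H^0(\sJ(d_i))$, and $g_{is}$ is uniform of degree $d_i-1$. We
have
\[
   \sI_Y\otimes k(P)=(\sJ\otimes k(P))\oplus k(P)^{n-\ell},
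\]
and $f_i$ maps to $(g_i,(g_{is}(P))_s)$. Forms of any positive degree map onto $A$.
So the values $g_{is}(P)$, for all $i$, $s$ and $P$, are independent and uniform.

Since $h_Y(1)=\ell$, the sheaf $\sJ$ is $2$-regular, and $\sJ(d_i)$ is globally
generated. Hence $g_i$ maps into a given hyperplane of $\sJ\otimes k(P)$ with
probability at most $1/q$. With probability $1-O(q^{-m})$ the $g_i$ therefore span
$\sJ\otimes k(P)$ for every $P$. Fix such $g_i$. At each $P$ we have a matrix with
$m$ rows, with $\ell-1+\delta_P$ linearly independent columns, and with $n-\ell$
further random columns. If $\delta_P\le u+1$, all its columns are linearly
independent with probability
\[
   \prod_{i=u+2-\delta_P}^{m-\ell+1-\delta_P}\bigl(1-|k(P)|^{-i}\bigr).
\]
Otherwise it has more columns than rows. These events are independent for the
different $P$, which proves the assertion. It follows that
\begin{equation}\label{open}
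   \EE\,\#\{\text{open and closed immersions }\Spec A\to Z\}
   \longrightarrow\frac{\pi(A)}{|A^\times||A|^u}.
\end{equation}

For a finite local algebra $B$ let $N_B$ be the number of connected components of
$Z$ isomorphic to $\Spec B$. If $A=\prod B^{k_B}$ with pairwise nonisomorphic local
algebras $B$, the number of immersions in \eqref{open} is
\[
   \prod_B|\Aut B|^{k_B}\,N_B(N_B-1)\cdots(N_B-k_B+1).
\]
So the joint factorial moments of the $N_B$ tend to $\prod\lambda(B)^{k_B}$. By the
method of moments, any finitely many of the $N_B$ converge in distribution to
independent Poisson variables with means $\lambda(B)$.

It remains to exclude other components. Let $A=\prod B^{k_B}$ be given, possibly
zero, and let $\varepsilon>0$. Choose $L$ with $q^{-L}<\varepsilon$. By Lemma
\ref{mass} there is a finite set $\mathcal B$ of isomorphism classes of local
algebras, containing the factors of $A$, with
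$\sum_{B\notin\mathcal B}\lambda(B)<\varepsilon$. By \eqref{closed} the expected
number of closed points of degree $e$ in $Z$ tends to $\nu_e$. Compare this with
Lemma \ref{mass}: the expected number of closed points of degree $\le L$ that do not
lie on a component from $\mathcal B$ tends to a limit smaller than $\varepsilon$.
By Corollary \ref{tail} there is a point of larger degree with probability
$O(\varepsilon)+o(1)$. Outside these events $Z$ is determined by the $N_B$ with
$B\in\mathcal B$. Hence
\[
   \Prob(Z\cong\Spec A)
   =\prod_{B\in\mathcal B}\exp(-\lambda(B))\frac{\lambda(B)^{k_B}}{k_B!}
   +O(\varepsilon)+o(1).
\]
Since $|\Aut A|=\prod k_B!\,|\Aut B|^{k_B}$, we have
$\prod\lambda(B)^{k_B}/k_B!=\lambda(A)$. Letting $\varepsilon\to0$ and using Lemma
\ref{mass} gives the stated limit. Finally
$\sum_A\lambda(A)=\exp(\sum_e\nu_e)$, so the limits add up to $1$.
\end{proof}

\begin{example}
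Take $n$ forms in $n$ variables over $\FF_2$ and let $n\to\infty$. If all degrees
are at least $2$, then $Z$ is empty with probability about $0.289$, and is a single
reduced rational point with probability about $0.167$. For linear forms the first
number is the same, but the second is about $0.578$.
\end{example}

\end{document}
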